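# The Hodge decomposition on the schematic homotopy type of an arbitrary complex variety

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The Hodge decomposition of a projective manifold can be recorded as an action of the discrete group $\mathbb C^{\times\delta}$. On cohomology the action reads off the Hodge type. On the pro-reductive fundamental group it rescales Higgs fields [S1]. Katzarkov, Pantev and Toën [KPT] showed that both come from one functorial action on the schematic homotopy type $X^{\rm sch}:=(X^{\rm top}\otimes\mathbb C)^{\rm sch}$, an object which retains all local systems on $X$ together with their cohomology.

Classical Hodge theory extends to all varieties, and one may ask the same of this action. There is a well-known difficulty. On an open variety, semisimple local systems correspond to parabolic Higgs bundles whose residues have purely imaginary eigenvalues. Multiplication by a non-real number destroys this condition. So the usual formula does not define an action even on isomorphism classes of simple local systems.

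Our main result is that the action exists nevertheless. Let $R_n(X)$ be the space of isomorphism classes of simple local systems of rank $n$, with its analytic topology.

**Theorem 1.** *For every pointed connected complex variety $(X,x)$, possibly singular and non-proper, there is an action of $\mathbb C^{\times\delta}$ on $X^{\rm sch}$. It is functorial for all pointed morphisms and has the following properties.*

1. *An element $t$ acts by $t^p$ on the summand $I^{p,q}$ of Deligne's bigrading of $H^n(X,\mathbb C)$.*
2. *If $X$ is smooth and quasi-projective, the action descends to the quotient of $\pi_1(X,x)^{\rm alg}$ classifying semisimple local systems that are quasi-unipotent at infinity. There it is the rescaling of Higgs fields. For $X$ smooth and projective, this is Simpson's action on $\pi_1(X,x)^{\rm red}$.*
3. *If $X$ is simply connected, the action on $\pi_i(X,x)\otimes\mathbb C$ is algebraic. The sum of its weight spaces of weight at least $p$ is the step $F^p$ of the Hodge filtration of Morgan, Hain and Navarro Aznar.*
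4. *If $X$ is smooth and projective, the action on $R_n(X)$ is continuous.*

For smooth projective $X$ these are the four properties in the main theorem of [KPT]. We now describe the proof, and explain why the hypotheses in (4) cannot be dropped.

*Moving the eigenvalues*

Let $\mathsf L(U)$ be the category of local systems on a smooth quasi-projective variety $U$. Let $\mathsf L^u(U)$ consist of those whose local monodromy eigenvalues at infinity have absolute value one. Let $\mathsf L^{qu}(U)$ consist of those whose eigenvalues at infinity are roots of unity. Harmonic theory gives an action of $\mathbb C^{\times\delta}$ on $\mathsf L^u$. We transport it to $\mathsf L$ by the following theorem, which is the main new step.

**Theorem 2** (Theorem 3.3.1). *There are $\mathbb C$-linear tensor equivalences $\mathsf L(U)\simeq\mathsf L^u(U)$ which are compatible with all pull-backs and restrict to the identity on $\mathsf L^{qu}(U)$.*

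In rank one on $\mathbb G_m$, this gives an isomorphism of abstract groups $\mathbb C^\times\simeq U(1)$. In general we use twistor lines to make eigenvalues unitary without changing any relation among tensor products, morphisms and pull-backs. A back-and-forth argument then produces the equivalence. We pass from local systems to homotopy types by covering $X$ with Artin neighbourhoods.

*Continuity*

The equivalence of Theorem 2 depends on choices and is discontinuous. No other construction can avoid discontinuity.

**Theorem 3** (Section 5). *Consider any functorial action of $\mathbb C^{\times\delta}$ on the pro-algebraic fundamental groups of pointed connected curves. Assume that on smooth projective curves it induces Simpson's action on semisimple local systems.*

1. *If $U$ is a once-punctured elliptic curve, every root of unity of odd prime order acts discontinuously on $R_2(U)$.*
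2. *There is a projective nodal curve $X$ such that every $t\ne1$ acts discontinuously on $R_2(X)$.*

*Organization of the paper*

Section 1 recalls the results we use. Section 2 constructs operators on pro-algebraic fundamental groupoids. Sections 3, 4 and 5 prove Theorems 2, 1 and 3 respectively.

*Related works*

The closest results on homotopy types are Pridham's [Pr]. He constructs mixed Hodge and twistor structures on relative Malcev homotopy types of singular and quasi-projective varieties, assuming unitary monodromy around the boundary. For singular proper varieties see also [S5]. On open varieties, Simpson's and Mochizuki's correspondence [S2, M1] gives an action of $\mathbb R^\times$ on all semisimple local systems, and of $\mathbb C^\times$ on those in $\mathsf L^u$.

Bakker, Brunebarbe and Tsimerman [BBT] put mixed twistor structures on arbitrary local systems and their deformations. Tran [Tr] extends the correspondence to non-semisimple objects on curves, for nilpotent residues. Section 2 is a Tannakian version of these ideas, using universal extensions as in [DE].

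The special sets of Section 3 are modelled on absolute constructible sets [BW]. Lemma 3.2.1 is related to the density of quasi-unipotent local systems [EK, BBT]. Back-and-forth over a stably embedded set is a standard technique [CH, Appendix]. The use of Artin neighbourhoods follows Beilinson [Be] and Ayoub [Ay].

For projective manifolds we verify the properties stated in [KPT]. We do not prove that our action is homotopic to theirs.

*Notations and conventions*

A variety is a separated scheme of finite type over $\mathbb C$. We work in a skeleton of the category of varieties, which has cardinality $\mathfrak c=2^{\aleph_0}$. In Sections 1–3, $U$ is smooth, connected and quasi-projective, and $(\bar U,D)$ is a smooth projective compactification with simple normal crossing boundary. The categories $\mathsf L^u(U)$ and $\mathsf L^{qu}(U)$ do not depend on $\bar U$ and are stable under pull-back.

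Parabolic bundles $\mathcal Q_*$ have real weights and are locally sums of parabolic line bundles. The lattice $\mathcal Q_0$ has weights in $(-1,0]$. On a mixed Hodge structure, $\mu(t)$ denotes multiplication by $t^p$ on $I^{p,q}$.

## 1. Review of schematization and twistor theory

### 1.1 The schematization

A map of pointed stacks is a *$P$-equivalence* if it induces equivalences on the pointed mapping spaces into all $K(G,V,n)$. Here $G$ is a linear algebraic group, $V$ is a finite-dimensional representation, and $n>1$. For connected stacks it suffices that the map induce an equivalence on finite-dimensional representations of $\pi_1$ and isomorphisms on cohomology with these coefficients. The map $X^{\rm top}\to X^{\rm sch}$ is a $P$-equivalence with $P$-local target, and this characterizes it [To, §3.3], [KPT, §1.1].

### 1.2 Mixed twistor structures

A mixed twistor structure is a vector bundle $E$ on $\mathbb P^1$ with a finite filtration $W$ such that $\mathrm{gr}^W_kE$ is a sum of copies of $\mathcal O(k)$ [S4]. These form a rigid abelian tensor category $\mathsf{MTS}$. We need the analogue of Deligne's splitting (compare [BBT, Lemma 4.15]).

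**Lemma 1.2.1.** *There are natural tensor isomorphisms $s_\lambda:E|_1\to E|_\lambda$, holomorphic in $\lambda\in\mathbb C$, with $s_1=\mathrm{id}$. For the pull-back $\zeta^*E$ under $\lambda\mapsto\zeta\lambda$ one has $s_\lambda^{\zeta^*E}\circ s_\zeta^E=s^E_{\zeta\lambda}$. For the Rees bundle of a mixed Hodge structure $H$, the map $s_0:H\to\mathrm{gr}_FH$ is Deligne's splitting.*

**Proof:** Put
$$I^k(E)=H^0\Big(\mathbb P^1,\;W_kE(-k\infty)+\sum_{j<k}W_jE(-(j+1)\infty)\Big).$$
The sheaf in this formula has a trivial bundle as graded piece of weight $k$, and sums of $\mathcal O(-1)$ in lower weights. Hence $\bigoplus_kI^k(E)\otimes\mathcal O\to E$ is an isomorphism over $\mathbb C$. This trivialization defines $s_\lambda$.

The formula is functorial, is invariant under $\lambda\mapsto\zeta\lambda$, and gives $I^k(E)\otimes I^l(E')\subset I^{k+l}(E\otimes E')$. For a Rees bundle, the condition $\lambda^{-p}v\in I^{p+q}(E)$ is exactly Deligne's definition of $v\in I^{p,q}$. □

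### 1.3 Admissible variations

Let $\mathsf T(U)$ be the category of admissible, graded-polarizable, tame and purely imaginary variations of mixed twistor structure on $U$. We use the following results of Simpson, Sabbah and Mochizuki. For (a)–(c) and (e), see [M2], [M3, Chapters 5, 9, 10, 13, 14] and the summary in [BBT, §4]. Statement (d) is [M1, Theorem 1.1].

**(a)** $\mathsf T(U)$ is a rigid abelian tensor category, pull-backs are exact tensor functors, and $\mathsf T(\mathrm{pt})=\mathsf{MTS}$. An object $\mathcal V$ has an underlying holomorphic family of flat $\lambda$-connections $\mathbb D^\lambda$, $\lambda\in\mathbb C$, with fibre $\mathcal V_x|_\lambda$ at $x$. For $\lambda\neq0$, let $r_\lambda\mathcal V$ be the local system of $\lambda^{-1}\mathbb D^\lambda$. Then $r_\lambda$ is an exact tensor functor commuting with pull-back.

**(b)** On every sufficiently fine compactification, and near each $\lambda_0$, the family extends to a parabolic bundle $\mathcal Q_*$ with logarithmic $\lambda$-connection. On $\mathrm{gr}^W\mathcal V$ it induces the extension defined by growth of the harmonic metric. Along a component of $D$, the pairs (weight at $\lambda_0$, residue eigenvalue at $\lambda$) are
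$$\big(a+2\,\mathrm{Re}(\lambda_0\bar\alpha),\ \ \alpha-a\lambda-\bar\alpha\lambda^2\big),\tag{1.3.1}$$
where the pairs $(a,\alpha)$ do not depend on $\lambda$ or $\lambda_0$. This formula holds for every tame harmonic bundle. "Purely imaginary" means that all $\alpha$ lie in $i\mathbb R$.

**(c)** $\mathsf T(U)$ is the category of smooth objects among tame purely imaginary algebraic mixed twistor modules, and is closed under extensions there. The derived categories of these modules have the six operations, compatibly with those on constructible sheaves at $\lambda=1$. In particular one has $H^k(U,\mathcal V)\in\mathsf{MTS}$.

Near $\lambda_0$, this bundle is the de Rham cohomology of the $\mathcal R$-module $\mathcal R\otimes_{\mathcal R^{\log}}\mathcal Q_0(D)$. Here $\mathcal R$ is generated by functions and the operators $\lambda\xi$, for $\xi$ a vector field on $\bar U$. The subring $\mathcal R^{\log}$ is defined using logarithmic vector fields.

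**(d)** For each $\lambda\in\mathbb C$, a logarithmic parabolic flat $\lambda$-connection comes from a tame harmonic bundle if and only if it is polystable with vanishing parabolic Chern classes.

**(e)** Let $\mathsf V(U)$ be the category of admissible graded-polarizable variations of rational mixed Hodge structure, quasi-unipotent at infinity. The Rees construction sends $\mathsf V(U)$ to $\mathsf T(U)$.

We record two consequences. The first is a logarithmic comparison theorem; compare [We].

**Lemma 1.3.1.** *The rank of $H^k(U,\mathcal V)$ equals $\dim\mathbb H^k(\bar U,\mathcal Q_0|_{\lambda_0}\otimes\Omega^\bullet(\log D))$ for every $\lambda_0\in\mathbb C$. For $\lambda_0\in\mathbb R^\times$ it equals $\dim H^k(U,r_{\lambda_0}\mathcal V)$.*

**Proof:** Filter the Spencer complex $\mathcal R\otimes\bigwedge^\bullet T(-\log D)\otimes\mathcal Q_0(D)$ by order. Its associated graded is the Koszul complex of the regular sequence $z_1\xi_1,\dots,z_l\xi_l,\xi_{l+1},\dots,\xi_d$, tensored with a vector bundle. So it resolves the module in (c).

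Tensoring this resolution over $\mathcal R$ with the canonical sheaf gives the logarithmic de Rham complex of $\mathcal Q_0$. By (c) its hypercohomology is locally free in $\lambda$, so it commutes with specialization at $\lambda_0$.

For real $\lambda_0\ne0$, formula (1.3.1) shows that the residue eigenvalues of $\lambda_0^{-1}\mathbb D^{\lambda_0}$ on $\mathcal Q_0$ have real part in $[0,1)$. Thus $\mathcal Q_0|_{\lambda_0}$ is Deligne's extension, whose logarithmic complex computes $H^*(U,r_{\lambda_0}\mathcal V)$. □

**Lemma 1.3.2.** *Every $\mathcal V$ has an extension $0\to\mathcal V\to\mathcal E\to H^1(U,\mathcal V)_U\to0$ in $\mathsf T(U)$, with constant quotient, whose connecting map is the identity of $H^1(U,\mathcal V)$.*

**Proof:** By adjunction, the obstruction lies in $\mathrm{Ext}^2_{\mathsf{MTS}}(H^1(U,\mathcal V),H^0(U,\mathcal V))$. This group vanishes because $\mathrm{Ext}^1_{\mathsf{MTS}}(\mathbf 1,E)=H^1(\mathbb P^1,W_0E)$ is right exact in $E$. □

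We call $\mathcal E$ the *universal extension*. It also exists in $\mathsf L(U)$, and in $\mathsf V(U)$ by the same argument with mixed Hodge modules [Sa1].

Let $\mathsf T^u(U)\subset\mathsf T(U)$ be defined by the vanishing of all $\alpha$, or equivalently by $r_1\mathcal V\in\mathsf L^u(U)$. For $|\zeta|=1$, the substitution $\lambda\mapsto\zeta\lambda$ replaces a harmonic bundle $(E,\theta,h)$ by $(E,\zeta^{-1}\theta,h)$. It transports the parabolic extensions and rescales the residues, so it preserves admissibility. It therefore defines an endofunctor $\zeta^*$ of $\mathsf T^u(U)$ with
$$r_\lambda(\zeta^*\mathcal V)=r_{\zeta\lambda}\mathcal V,\qquad(\zeta^*\mathcal V)_x=\zeta^*(\mathcal V_x).\tag{1.3.2}$$

## 2. Actions on fundamental groupoids

### 2.1 Matrix coefficients

Let $\mathsf C(U)$ be rigid tensor categories with pull-back functors and fibre functors at all points. Let $\mathcal F(\mathsf C)(U;x,y)$ be the space spanned by symbols $[V;v,\ell]$, bilinear in $v\in V_x$ and $\ell\in V_y^\vee$, subject to
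$$[V';fv,\ell']=[V;v,\ell'f]\qquad\text{for }f:V\to V'.$$
Its dual is the space of natural transformations between the two fibre functors. These spaces have the usual products, coproducts and pull-backs. A *morphism* $\mathcal F(\mathsf C)\to\mathcal F(\mathsf C')$ is a family of $\mathbb C$-algebra maps, for all $(U;x,y)$, compatible with coproducts and pull-backs.

Write $\mathcal F\supset\mathcal F^u\supset\mathcal F^{qu}$ for the families attached to $\mathsf L\supset\mathsf L^u\supset\mathsf L^{qu}$. The algebra $\mathcal F(U;x,y)$ consists of the functions $\gamma\mapsto\ell(\gamma v)$ on homotopy classes of paths from $x$ to $y$. The spectra of these algebras form the pro-algebraic fundamental groupoid $\Pi(U)$, with object set $U(\mathbb C)$.

An endomorphism of $\mathcal F$ is thus a natural endomorphism of $\Pi$ fixing objects. It induces exact tensor endofunctors of the categories $\mathsf L(U)$ which preserve fibres.

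### 2.2 Realizations

Consider stable logarithmic parabolic Higgs bundles with nilpotent residues and vanishing parabolic Chern classes. A non-zero map between two of them is invertible, so their successive extensions form an abelian category. By (d), this class is stable under tensor products, duals and pull-backs. Let $\mathsf H(U)$ be the colimit of these categories over all compactifications.

For $\mathcal V\in\mathsf T^u(U)$, the bundle $\mathcal Q_*$ is Deligne's parabolic extension at every $\lambda\ne0$. By Hartogs' theorem across $\{0\}\times D$, its formation commutes with tensor products and pull-backs. Restriction to $\lambda=0$ gives an exact tensor functor $r_0:\mathsf T^u(U)\to\mathsf H(U)$.

Let $\mathsf T_\sharp(U)$ have the same objects as $\mathsf T(U)$, with morphism spaces $H^0(U,\mathcal V^\vee\otimes\mathcal V')|_1$ and fibres $\mathcal V_x|_1$. Define $\mathsf T^u_\sharp$ in the same way. The maps
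$$H^0(U,\mathcal V^\vee\otimes\mathcal V')|_1\xrightarrow{\,s_\lambda\,}H^0(U,\mathcal V^\vee\otimes\mathcal V')|_\lambda\longrightarrow\mathrm{Hom}(r_\lambda\mathcal V,r_\lambda\mathcal V')$$
extend $r_\lambda$ to a tensor functor on these categories. We obtain morphisms
$$c_\lambda:[\mathcal V;v,\ell]\longmapsto[r_\lambda\mathcal V;s_\lambda v,s_\lambda\ell].$$

**Proposition 2.2.1.** *The following are isomorphisms:*
$$c_\lambda:\mathcal F(\mathsf T_\sharp)\to\mathcal F\quad(\lambda\in\mathbb R^\times),\qquad c_1:\mathcal F(\mathsf T^u_\sharp)\to\mathcal F^u,\qquad c_0:\mathcal F(\mathsf T^u_\sharp)\to\mathcal F(\mathsf H).$$

**Proof:** We treat the three cases together. Write $r=r_\lambda$, and let $\mathsf C$ be its target.

First, every simple object of $\mathsf C$ is of the form $r\mathcal V$. For $\lambda=0$ this is (d). For real $\lambda\ne0$, apply (d) to Deligne's parabolic extension of a simple local system, with $\lambda$-connection $\lambda\nabla$. Its weights are minus the real parts of the residue eigenvalues of $\nabla$. By (1.3.1) this says $(\lambda+\lambda^{-1})\mathrm{Re}\,\alpha=0$, so the harmonic bundle is purely imaginary.

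Next, $\mathrm{Hom}(\mathbf 1,-)$ and $\mathrm{Ext}^1(\mathbf 1,-)$ are computed by sheaf cohomology for local systems, and by the logarithmic complex for Higgs bundles. Lemma 1.3.1 gives
$$\dim\mathrm{Ext}^k_{\mathsf C}(\mathbf 1,r\mathcal V)\le\mathrm{rk}\,H^k(U,\mathcal V),\qquad k=0,1.$$
The constant variation $H^0(U,\mathcal V)_U$ is a subobject of $\mathcal V$. So $H^0(U,\mathcal V)|_\lambda\to\mathrm{Hom}(\mathbf 1,r\mathcal V)$ is injective, hence bijective. The extended functor $r$ is therefore fully faithful.

The universal extension $\mathcal E$ of $\mathcal V$ has the same $H^0$ as $\mathcal V$. Hence the connecting map $H^1(U,\mathcal V)|_\lambda\to\mathrm{Ext}^1(\mathbf 1,r\mathcal V)$ is injective, and so bijective. It follows that $r\mathcal V\to r\mathcal E$ induces zero on $\mathrm{Ext}^1(\mathbf 1,-)$.

We now show by induction on length that every $L\in\mathsf C$ embeds in an object in the image of $r$. Write $L$ as an extension of a simple object $r\mathcal W$ by $L'\subset r\mathcal V$. Pushing out, we may assume $L'=r\mathcal V$. Let $\mathcal E$ be the universal extension of $\mathcal W^\vee\otimes\mathcal V$, and let $\mathcal V'$ be the push-out of
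$$\mathcal V\longleftarrow\mathcal W\otimes\mathcal W^\vee\otimes\mathcal V\hookrightarrow\mathcal W\otimes\mathcal E.$$
Then $\mathcal V\subset\mathcal V'$, and $\mathcal W^\vee\otimes\mathcal V\to\mathcal W^\vee\otimes\mathcal V'$ factors through $\mathcal E$. The class of $L$ thus vanishes in $\mathrm{Ext}^1(r\mathcal W,r\mathcal V')$, and $L$ embeds in $r(\mathcal V'\oplus\mathcal W)$.

Applying this also to the cokernel, we see that every subobject of an $r\mathcal V$ is the kernel of a map to some $r\mathcal V'$. A natural transformation between fibre functors on the image of $r$ therefore preserves all subobjects, including graphs of morphisms. It extends uniquely to $\mathsf C$. So the dual of $c_\lambda$ is bijective. □

### 2.3 Two families of operators

The functors $(E,\theta)\mapsto(E,t\theta)$ define an action of $\mathbb C^{\times\delta}$ on $\mathcal F(\mathsf H)$. Transporting it by $c_1c_0^{-1}$ gives an action $\sigma^u_t$ on $\mathcal F^u$.

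**Proposition 2.3.1.** *The action $\sigma^u$ preserves $\mathcal F^{qu}$. On semisimple objects it is the usual rescaling of Higgs fields. For $V\in\mathsf V(U)$,*
$$\sigma^u_t[V;v,\ell]=[V;\mu(t)v,\mu(t)\ell].\tag{2.3.1}$$

**Proof:** Quasi-unipotence corresponds to rationality of the parabolic weights, which rescaling preserves. For a pure variation of weight zero, $s_\lambda$ is the identity of the fibre of the harmonic bundle. This gives the second assertion.

For $V\in\mathsf V(U)$, the Higgs bundle is $(\mathrm{gr}_FV,\theta)$. Multiplication by $t^p$ on $\mathrm{gr}^p_F$ is an isomorphism $(\mathrm{gr}_FV,t\theta)\to(\mathrm{gr}_FV,\theta)$. By Lemma 1.2.1, $s_0$ identifies it with $\mu(t)$ on each fibre. □

On the whole of $\mathcal F$ we have the endomorphisms $\tau_\lambda=c_\lambda c_1^{-1}$, for $\lambda\in\mathbb C^\times$. They do not form a group action. Put $j(\lambda)=(\lambda+\lambda^{-1})/2$.

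**Proposition 2.3.2.**

1. *For $\phi\in\mathcal F$ and a path $\gamma$, the function $\lambda\mapsto(\tau_\lambda\phi)(\gamma)$ is holomorphic.*
2. *For real $\lambda$, $\tau_\lambda$ is an automorphism.*
3. *For $|\zeta|=1$ and $\phi\in\mathcal F^u$, one has $\tau_\lambda\tau_\zeta\phi=\tau_{\lambda\zeta}\phi$.*
4. *The functor induced by $\tau_\lambda$ changes each local monodromy eigenvalue $ue^{\rho}$, with $|u|=1$ and $\rho\in\mathbb R$, into $ue^{j(\lambda)\rho}$.*

**Proof:** Part (1) follows from the formula for $c_\lambda$, and (2) from Proposition 2.2.1. For (3), write $\phi$ as a coefficient of $r_1\mathcal V$ with $\mathcal V\in\mathsf T^u$. Then $\tau_\zeta\phi$ is a coefficient of $r_1\zeta^*\mathcal V$, and the claim follows from (1.3.2) and Lemma 1.2.1.

By exactness, it suffices to check (4) on simple objects $r_1\mathcal V$, which are sent to $r_\lambda\mathcal V$. If $\alpha=ib$, formula (1.3.1) gives the monodromy eigenvalue $e^{2\pi ia}e^{4\pi b\,j(\lambda)}$. □

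## 3. Moving the eigenvalues

The only input from Hodge theory in this section is Proposition 2.3.2.

### 3.1 Special sets

Let $\mathcal F_n(U;x,y)$ be the set of coefficients $[V;v,\ell]$ with $V$ of rank $n$. We call these sets *sorts*. Each is an image of the $\mathbb Q$-variety $\mathrm{Hom}(\pi_1(U,x),GL_n)\times\mathbb A^{2n}$. By noetherianity, finitely many paths separate its elements. Evaluation on these paths identifies the sort with a $\mathbb Q$-constructible subset of some $\mathbb C^N$.

Each $\tau_\lambda$ maps every sort to itself, bijectively when $\lambda$ is real. Let $\mathfrak L$ be the disjoint union of all sorts. Let $\mathfrak L^u\supset\mathfrak Q$ be the subsets of elements lying in $\mathcal F^u$ and $\mathcal F^{qu}$. All three sets have cardinality $\mathfrak c$.

**Definition 3.1.1.** A subset $Z$ of a finite product of sorts is *special* if it is $\mathbb Q$-constructible and $\tau_\lambda Z=Z$ for all $\lambda\in\mathbb R^\times$.

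Diagonals are special. Special sets are stable under Boolean operations, products and, by Chevalley's theorem, projections. The following sets are special, since they are invariant and are images of $\mathbb Q$-varieties of representations.

- The graphs of addition, multiplication, pull-backs and the inclusions $\mathcal F_n\subset\mathcal F_{n+1}$.
- For each $m$, the relation $\Delta\phi=\sum_{i=1}^m\phi_i\otimes\phi_i'$ given by the coproduct.
- The *eigenvalue relation*. Identify $\mathbb C^\times$ with the characters in $\mathcal F_1(\mathbb G_m;1,1)$. The relation consists of the pairs $(\phi,\chi)$ such that $\phi$ is a coefficient of a rank $n$ local system whose eigenvalues along the components of $D$ are listed by the tuple $\chi$. It is invariant by Proposition 2.3.2(4).

Imposing $\chi^N=1$ in the last relation and projecting shows that $\mathfrak Q$ is a union of special sets.

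**Lemma 3.1.2.** *Let $Z$ be special and $(p,\chi)\in Z$. Suppose that $p$ is a tuple from $\mathfrak L^u$ and that $\chi=ue^\rho$, with $u\in U(1)^m$ and $\rho\in\mathbb R^m$. Then $(p,ue^{c\rho})\in Z$ for all but countably many $c\in\mathbb C$.*

**Proof:** Under a holomorphic map from a connected Riemann surface, the preimage of a constructible set is countable or has countable complement. If $z\in Z$, then $\tau_\lambda z\in Z$ for all real $\lambda$. Hence $\tau_\lambda z\in Z$ for all but countably many $\lambda\in\mathbb C^\times$.

We may therefore choose $\zeta=e^{i\varphi}$ with $\sin2\varphi\ne0$ and $(\tau_\zeta p,\tau_\zeta\chi)\in Z$. Apply the same observation to this point, with $\lambda=\nu/\zeta$ and $\nu>0$. By Proposition 2.3.2(3),
$$(\tau_\nu p,\ \tau_{\nu/\zeta}\tau_\zeta\chi)\in Z$$
for all but countably many $\nu$. Applying $\tau_\nu^{-1}$ gives $(p,\tau_\nu^{-1}\tau_{\nu/\zeta}\tau_\zeta\chi)\in Z$.

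Now $\tau_\zeta\chi=ue^{\rho\cos\varphi}$, and
$$j(\nu/\zeta)=j(\nu)\cos\varphi-\tfrac i2(\nu-\nu^{-1})\sin\varphi.$$
The map $\tau_\nu^{-1}$ divides the real part of the exponent by $j(\nu)$. Thus
$$\tau_\nu^{-1}\tau_{\nu/\zeta}\tau_\zeta\chi=ue^{c\rho},\qquad c=\cos^2\varphi-\tfrac i4(\nu-\nu^{-1})\sin2\varphi.$$
This gives uncountably many $c$ with $(p,ue^{c\rho})\in Z$. As $c\mapsto(p,ue^{c\rho})$ is holomorphic, the lemma follows. □

### 3.2 Types

Regard $\mathfrak L$ as a many-sorted first-order structure, with one predicate for each special set. The sets definable without parameters are exactly the special sets.

For finite tuples $a,a'$ and $A\subset\mathfrak L$, write $a\equiv_Aa'$ if
$$(a,p)\in Z\iff(a',p)\in Z$$
for all special $Z$ and all tuples $p$ from $A$. A partial map $\mathfrak L\to\mathfrak L$ is *elementary* if it preserves membership in all special sets. Call a set *small* if its cardinality is less than $\mathfrak c$. We use two standard facts.

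*Saturation.* An elementary map with small domain extends to any further element. Indeed, the conditions on the image of that element are constructible over a small subfield of $\mathbb C$. Any finitely many of them have a solution, since special sets are stable under projection. As $\mathbb C$ has infinite transcendence degree over the subfield, they have a common solution.

*Stable embeddedness.* If $P$ is special, every subset of $P$ definable with parameters is definable with parameters from $P$. This holds in any stable theory [TZ, §8.3]. The theory of $\mathfrak L$ is stable because it is interpretable in the field $\mathbb C$.

**Lemma 3.2.1.** *For small $A\subset\mathfrak L^u$ and any $b\in\mathfrak L$, there is $b'\in\mathfrak L^u$ with $b'\equiv_Ab$.*

**Proof:** Choose $\chi=ue^\rho$ such that $(b,\chi)$ satisfies the eigenvalue relation. Consider the sets $\{\chi':(p,\chi')\in Z\}$ that contain $\chi$, for $Z$ special and $p$ a tuple from $A$. They are constructible over the field generated by the coordinates of $A$, so there are at most $|A|+\aleph_0$ of them.

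By Lemma 3.1.2, each contains $ue^{c\rho}$ for all but countably many $c$. We can therefore choose $c\in i\mathbb R$ such that $\chi'=ue^{c\rho}$ lies in all of them. Then $\chi'$ is unitary and $\chi'\equiv_A\chi$.

By saturation there is $b'$ with $(b',\chi')\equiv_A(b,\chi)$. This pair satisfies the eigenvalue relation, so $b'\in\mathfrak L^u$. □

**Lemma 3.2.2.** *For each finite tuple $a$ there is a countable set $Q_a\subset\mathfrak Q$ such that $a'\equiv_{Q_a}a$ implies $a'\equiv_{\mathfrak Q}a$.*

**Proof:** Let $S$ be the product of sorts containing $a$. Consider special sets $Y\subset S\times P$, where $P$ is a finite product of special subsets of $\mathfrak Q$. One has $a'\equiv_{\mathfrak Q}a$ exactly when the fibres $Y_{a'}$ and $Y_a$ agree for all such $Y$.

Each relation $Y_{a'}=Y_{a''}$ is a $\mathbb Q$-constructible subset of $S\times S$, and there are only countably many such subsets. So countably many sets $Y^i\subset S\times P^i$ suffice.

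By stable embeddedness, $Y^i_a=Z^i_{q_i}$ for a special set $Z^i$ and a finite tuple $q_i$ from $\mathfrak Q$. This equality is a special condition on $(a,q_i)$. Let $Q_a$ consist of the entries of all the $q_i$. If $a'\equiv_{Q_a}a$, then $Y^i_{a'}=Z^i_{q_i}=Y^i_a$ for every $i$. □

### 3.3 Construction of the equivalence

**Theorem 3.3.1.** *There is an isomorphism $\iota:\mathcal F\to\mathcal F^u$ which is the identity on $\mathcal F^{qu}$.*

**Proof:** Consider bijections $\iota:A\to A'$ between small sets $A\subset\mathfrak L$ and $A'\subset\mathfrak L^u$ such that $\iota a\equiv_{\mathfrak Q}a$ for every finite tuple $a$ from $A$.

We first extend such a map to a given $b\in\mathfrak L$. Let $Q$ be the union of the sets $Q_{(a,b)}$ over all tuples $a$ from $A$. Then $|Q|\le|A|+\aleph_0$, and $\iota\cup\mathrm{id}_Q$ is elementary. By saturation it extends to $b$. By Lemma 3.2.1, applied over $A'\cup Q$, the image $b'$ can be chosen in $\mathfrak L^u$. Lemma 3.2.2 gives $(\iota a,b')\equiv_{\mathfrak Q}(a,b)$ for all $a$, as required.

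The same argument applied to $\iota^{-1}$ adds any given element of $\mathfrak L^u$ to the image. This direction does not need Lemma 3.2.1.

Enumerate $\mathfrak L$ and $\mathfrak L^u$ in order type $\mathfrak c$ and alternate the two steps, taking unions at limit stages. At stage $\xi$ the domain has at most $|\xi|+\aleph_0$ elements, so it remains small. We obtain a bijection $\mathfrak L\to\mathfrak L^u$ which preserves all special sets and fixes $\mathfrak Q$ pointwise.

By the list in §3.1, it respects inclusions of sorts, sums, products, coproducts and pull-backs. It is $\mathbb C$-linear because constant functions lie in $\mathfrak Q$. □

Theorem 2 follows by Tannaka duality. We now define an action of $\mathbb C^{\times\delta}$ on $\mathcal F$ by
$$\sigma_t=\iota^{-1}\sigma^u_t\,\iota.$$
It agrees with $\sigma^u_t$ on $\mathcal F^{qu}$, so it satisfies (2.3.1). Equivalently, we have a natural action on the groupoids $\Pi(U)$ which fixes objects and acts on functions by $\sigma_t$.

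## 4. The Hodge decomposition

### 4.1 Artin neighbourhoods

An *elementary fibration* is the complement of a non-empty finite étale divisor in a smooth projective family of connected curves. An *Artin neighbourhood* is an iterated elementary fibration over a point. Every smooth variety has a Zariski cover by Artin neighbourhoods [SGA4, XI 3.3]. Let $\mathsf A$ be the category of their finite disjoint unions, with all morphisms of varieties.

**Lemma 4.1.1.** *Let $U\in\mathsf A$, and let $I$ be injective in $\mathrm{Ind}\,\mathsf L(U)$ or in $\mathrm{Ind}\,\mathsf V(U)$. Then $H^n(U,I)=0$ for $n>0$.*

**Proof:** Cohomology commutes with filtered colimits of local systems. So a class in $H^1(U,I)$ comes from a subobject $V$ of finite rank. The inclusion $V\subset I$ extends to the universal extension of $V$, where the class vanishes. Thus $H^1(U,I)=0$.

Now take $U$ connected and argue by induction on its dimension. Let $f:U\to S$ be an elementary fibration over an Artin neighbourhood. The functors $f_*$ and $R^1f_*$ preserve both kinds of coefficients [Sa1], and the higher direct images vanish. The object $f_*I$ is injective because $f^*$ is exact.

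For an object $N$ of finite rank on $S$, the Leray spectral sequence gives an exact sequence
$$H^1(U,f^*N^\vee\otimes I)\to H^0(S,N^\vee\otimes R^1f_*I)\to H^2(S,N^\vee\otimes f_*I).$$
The coefficients of the outer terms are injective. The first term vanishes by the previous paragraph, and the last by induction. As $N$ is arbitrary, $R^1f_*I=0$. Hence $H^n(U,I)=H^n(S,f_*I)=0$. □

Let $B\Pi(U)$ be the nerve of $\Pi(U)$, viewed as a simplicial presheaf. For connected $U$ it is a model of $K(\pi_1(U)^{\rm alg},1)$. The lemma shows that $U^{\rm top}\to B\Pi(U)$ is a $P$-equivalence for every Artin neighbourhood and every base point. This is the algebraic goodness recalled in [KPT, §4.1].

**Lemma 4.1.2.** *For every variety $X$, the map $\operatorname{hocolim}_{U\in\mathsf A/X}U^{\rm top}\to X^{\rm top}$ is a weak equivalence.*

**Proof:** Give varieties the topology generated by Zariski squares and abstract blow-up squares. By resolution of singularities, every variety is covered by an object of $\mathsf A$.

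Write $h_Y$ for the presheaf represented by $Y$. The map $\operatorname{hocolim}_{\mathsf A/X}h_U\to h_X$ is an equivalence on each $U'\in\mathsf A$. Indeed, its fibre over $g:U'\to X$ is the nerve of a category with initial object $g$. So this map is a local equivalence.

Both kinds of squares give homotopy push-outs of topological spaces. For a truncated space $K$, the presheaf $Y\mapsto\mathrm{Map}(Y^{\rm top},K)$ therefore satisfies hyperdescent [Vo]. It follows that the map in the statement induces an equivalence on $\mathrm{Map}(-,K)$ for all truncated $K$. Hence it is a weak equivalence. □

### 4.2 Construction of the Hodge decomposition

For a pointed connected variety $(X,x)$ put
$$\mathbf K(X)=\operatorname{hocolim}_{U\in\mathsf A/X}B\Pi(U).$$
The group $\mathbb C^{\times\delta}$ acts through $\sigma$. The object $x:\mathrm{pt}\to X$ of $\mathsf A/X$ gives a fixed base point. The construction is functorial in $(X,x)$.

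**Proposition 4.2.1.** *The natural map $X^{\rm top}\to\mathbf K(X)$ given by Lemma 4.1.2 is a $P$-equivalence.*

**Proof:** Let $K=K(G,V,n)$. The space $K(\mathbb C)$ is connected, and the pointed mapping space into $K$ is the fibre of the unpointed one over $K(\mathbb C)$. So $P$-equivalences can be tested with unpointed mapping spaces. Each map $U^{\rm top}\to B\Pi(U)$ passes this test, and hence so does their homotopy colimit. □

Thus $X^{\rm sch}$ is the $P$-localization of $\mathbf K(X)$. Localization is a functor of $\infty$-categories on the objects that admit one, so it carries group actions to group actions.

**Definition 4.2.2.** The *Hodge decomposition* of $X^{\rm sch}$ is the action of $\mathbb C^{\times\delta}$ induced by the action on $\mathbf K(X)$.

This lifts the schematization to a functor from pointed connected varieties to $\mathbb C^{\times\delta}$-equivariant pointed stacks.

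### 4.3 Comparison with classical Hodge theory

**Proof of Theorem 1:** If $X$ is smooth and quasi-projective, there is an equivariant map $\mathbf K(X)\to B\Pi(X)$. It identifies the action on $\pi_1(X^{\rm sch},x)$ with $\sigma$. Part (2) follows from Proposition 2.3.1. Part (4) follows from (2) and the homeomorphism between the Betti and Dolbeault moduli spaces [S3].

For (1) and (3) we construct a functorial resolution by variations of mixed Hodge structure. On each component of $U\in\mathsf A$, let $\mathcal B_U\in\mathrm{Ind}\,\mathsf V(U)$ be the regular representation of the Tannakian group at some point. It is a non-zero commutative algebra, and its tensor product with any object is injective. Put
$$J_U=\bigotimes_{f:U\to U'}f^*\mathcal B_{U'},$$
the coproduct of commutative algebras over all morphisms of $\mathsf A$ with source $U$. A morphism $g:U''\to U$ induces $g^*J_U\to J_{U''}$, compatibly with composition.

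The Amitsur complex $J_U^\bullet$, with $J^n_U=J_U^{\otimes(n+1)}$, is a cosimplicial algebra and an injective resolution of $\mathbb Q$. Thus
$$A(U)=H^0(U,J_U^\bullet)$$
is a presheaf of cosimplicial algebras in ind-mixed Hodge structures.

Suppose that $\Gamma(U,V)$ is a complex computing $H^*(U,V)$, functorial in $U\in\mathsf A$ and $V\in\mathrm{Ind}\,\mathsf V(U)$. By Lemma 4.1.1 there are natural quasi-isomorphisms
$$\Gamma(U,\mathbb Q)\longrightarrow\mathrm{Tot}\,\Gamma(U,J^\bullet_U)\longleftarrow A(U),\tag{4.3.1}$$
where $A(U)$ is complexified if $\Gamma$ is defined over $\mathbb C$. We use three choices of $\Gamma$. All are compatible with singular cochains, so the resulting identifications of cohomology are the usual ones.

Fix a hypercover $U_\bullet\to X$ by objects of $\mathsf A$, and a lift of $x$ to $U_0$. Put $A_X=\mathrm{Tot}\,A(U_\bullet)$. Restriction to this lift supplies the augmentations below.

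*Cochains of $\Pi(U)$.* Take for $\Gamma(U,V)$ the algebraic cochains of $\Pi(U)$ with values in $V_{\mathbb C}$. By (2.3.1), $\sigma_t\otimes\mu(t)$ acts on this complex. The maps (4.3.1) are multiplicative and equivariant. Totalizing, we obtain equivariant equivalences of augmented algebras
$$\mathbb L\mathcal O(X^{\rm sch})\simeq\mathbb L\mathcal O(\mathbf K(X))\simeq A_X\otimes\mathbb C,\tag{4.3.2}$$
where $\mathbb L\mathcal O$ denotes cochains with values in $\mathbb G_a$, and $t$ acts on the right by $\mu(t)$.

*Mixed Hodge modules.* Take for $\Gamma(U,V)$ the direct image of $V$ to a point in Saito's theory, extended by filtered colimits. This is functorial in the required sense, because the derived categories of mixed Hodge modules and their operations lift to stable $\infty$-categories [Tu].

The map $\Gamma(X,\mathbb Q)\to\mathrm{Tot}\,\Gamma(U_\bullet,\mathbb Q)$ is an equivalence, as one checks on the underlying complexes. So $H^n(A_X)$ is $H^n(X,\mathbb Q)$ with Saito's mixed Hodge structure, which equals Deligne's [Sa2]. Together with (4.3.2), this proves (1).

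*Logarithmic forms.* Take for $\Gamma(U,V)$ the logarithmic de Rham complex of Deligne's extension, with its Hodge filtration. We use multiplicative Thom–Whitney resolutions [NA] and pass to the colimit over compactifications. The Hodge spectral sequence of an admissible variation degenerates at $E_1$ [Sa1]. So the maps (4.3.1) are filtered quasi-isomorphisms of algebras.

Hence $(A_X\otimes\mathbb C,F)$ is equivalent to the filtered de Rham algebra of $X$. For simply connected $X$, the dual of $\pi_i(X,x)\otimes\mathbb C$ is the space of indecomposables in degree $i-1$ in the cohomology of the bar construction. Its Hodge filtration is the one induced by $F$ [Mo, Ha, NA].

The grading $\mu$ splits $F$ on $A_X\otimes\mathbb C$, compatibly with products and differentials. It therefore splits $F$ on the bar construction, on its cohomology and on the indecomposables. Together with (4.3.2), this proves (3). □

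## 5. Obstructions to continuity

Fix any action as in Theorem 3.

### 5.1 A smooth open curve

We use the following facts from Smith theory, with coefficients in $\mathbb F_p$ for $p$ odd [Bo, Chapters I, IV, V]. Let $G=\mathbb Z/p$ act by homeomorphisms on an orientable manifold. Each component of the fixed set is an orientable cohomology manifold of even codimension, and is open in the fixed set. A proper closed subset of a connected cohomology $n$-manifold has $H^n_c=0$.

A fixed component has an equivariant Thom class. By the localization theorem, the restriction of this class to the component becomes invertible after inverting a generator $\eta$ of $H^2(BG)$.

**Proof of Theorem 3(1):** Let $M\subset R_2(U)$ be the invariant subset of local systems with trivial determinant, and let $T$ denote the monodromy at the puncture. In trace coordinates [Go],
$$M=\{(x,y,z)\in\mathbb C^3:\kappa\ne2\},\qquad\kappa=\mathrm{tr}\,T=x^2+y^2+z^2-xyz-2.$$
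The unitary points form an open $3$-ball $B\subset\mathbb R^3$. The level set $M_0=\kappa^{-1}(0)$ is a smooth connected affine surface. The intersection $S=B\cap M_0$ is a totally real $2$-sphere, so its normal Euler number in $M_0$ is $\pm2$.

For each $m$, the Heisenberg group modulo $m$ gives a Galois cover $U_m\to U$ with ramification index $m$ at the puncture. Let $C_m$ be its smooth compactification. The condition $T^m=1$ says that the pull-back to $U_m$ extends to $C_m$, so it is invariant by functoriality. In particular $M_0=\{T^4=1,\ T^2\ne1\}$ is invariant.

Let $V\in B$ satisfy $T^m=1$. Its pull-back extends to a unitary local system on $C_m$, which is fixed. So the orbit of $V$ lies among the finitely many simple summands of the direct image of $V|_{U_m}$. Since $\mathbb C^\times$ is divisible, $V$ is fixed. Such points are dense in $B$.

Now suppose that an element $t$ of odd prime order $p$ acts continuously, and put $G=\langle t\rangle$. Then $G$ fixes $B$ pointwise.

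The action of $G$ on $M_0$ is non-trivial. Indeed, a fixed point gives a Higgs field on $C_4$ with $\mathrm{tr}\,\theta=t\,\mathrm{tr}\,\theta$ and $\det\theta=t^2\det\theta$, so $\theta$ is nilpotent. The nilpotent cone is compact [S3]. The traces of fixed powers of the three loops defining $x,y,z$ are therefore bounded on $M_0^G$. Hence $M_0^G$ is bounded, whereas $M_0$ is not.

Let $\Phi$ be the component of $M^G$ containing $B$. Its dimension is even, at least $3$ and less than $6$, so it is $4$. Similarly, the component of $M_0^G$ containing $S$ has dimension $2$. It equals $S$, because $H^2_c(S)\ne0$.

Let $\vartheta\in H^2_G(M,M\setminus\Phi)$ be the Thom class. Since $B$ is contractible and pointwise fixed, $\vartheta|_B=w\eta$ for some $w\in\mathbb F_p$. By localization, $w\neq0$. In particular
$$\vartheta|_S=w\eta\ne0\quad\text{in }H^2_G(S).$$

Choose an invariant neighbourhood $N$ of $S$ in $M_0$ with $N\cap\Phi=S$. The group $H^2_G(N,N\setminus S)$ is spanned by the Thom class $\vartheta_S$, so $\vartheta$ restricts to $k\vartheta_S$ for some $k\in\mathbb F_p$. Then $k\,\vartheta_S|_S=w\eta$. Forgetting the action gives $\pm2k=0$ in $H^2(S,\mathbb F_p)$. So $k=0$ and $w=0$, a contradiction. □

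### 5.2 A singular projective curve

The argument uses the failure of continuity for framed non-semisimple representations, a phenomenon noticed by Simpson [S3].

**Proof of Theorem 3(2):** Let $X$ be the union of an elliptic curve $E$ and a curve $C$ of genus two, meeting transversally at the base point. By functoriality, the action on representations of $\pi_1(X)=\pi_1(E)*\pi_1(C)$ is componentwise.

For a fixed simple $\rho_C:\pi_1(C)\to GL_2$, the map $\rho\mapsto[\rho,\rho_C]$ is a topological embedding of $\mathrm{Hom}(\pi_1(E),GL_2)$ in $R_2(X)$. This is because, by Burnside's theorem, the entries of $\rho(\gamma)$ are linear combinations of traces $\mathrm{tr}(\rho(\gamma)\rho_C(\delta))$. Apply this to $\rho_C$ and to $t\cdot\rho_C$. If $t$ is continuous on $R_2(X)$, it is therefore continuous on $\mathrm{Hom}(\pi_1(E),GL_2)$.

On characters, $t\cdot e^h=e^{\psi(h)}$ for $h\in H^1(E,\mathbb C)$. Here $\psi$ is the real-linear map that fixes $H^1(E,i\mathbb R)$ and sends $\omega+\bar\omega$ to $t\omega+\overline{t\omega}$ for holomorphic $\omega$. The action commutes with direct sums and conjugation. So for $\epsilon\in\mathbb C^\times$,
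$$t\cdot\begin{pmatrix}e^{\epsilon h}&(e^{\epsilon h}-1)/\epsilon\\0&1\end{pmatrix}=\begin{pmatrix}e^{\psi(\epsilon h)}&(e^{\psi(\epsilon h)}-1)/\epsilon\\0&1\end{pmatrix}.$$
The representation being acted on converges as $\epsilon\to0$. Comparing the limits of the right side along real and imaginary $\epsilon$ gives $\psi(ih)=i\psi(h)$. A complex-linear map fixing $H^1(E,i\mathbb R)$ is the identity, so $t=1$. □

## References

[Ay] J. Ayoub, *Anabelian presentation of the motivic Galois group in characteristic zero*, preprint.

[BBT] B. Bakker, Y. Brunebarbe, J. Tsimerman, *The linear Shafarevich conjecture for quasiprojective varieties and algebraicity of Shafarevich morphisms*, arXiv:2408.16441.

[Be] A. Beilinson, *On the derived category of perverse sheaves*, Lecture Notes in Math. 1289 (1987).

[Bo] A. Borel et al., *Seminar on transformation groups*, Ann. of Math. Studies 46 (1960).

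[BW] N. Budur, B. Wang, *Absolute sets and the decomposition theorem*, Ann. Sci. ÉNS 53 (2020).

[CH] Z. Chatzidakis, E. Hrushovski, *Model theory of difference fields*, Trans. AMS 351 (1999).

[DE] M. D'Addezio, H. Esnault, *On the universal extensions in Tannakian categories*, IMRN (2022).

[EK] H. Esnault, M. Kerz, *Local systems with quasi-unipotent monodromy at infinity are dense*, Israel J. Math. 257 (2023).

[Go] W. Goldman, *The modular group action on real SL(2)-characters of a one-holed torus*, Geom. Topol. 7 (2003).

[Ha] R. Hain, *The de Rham homotopy theory of complex algebraic varieties I*, K-Theory 1 (1987).

[KPT] L. Katzarkov, T. Pantev, B. Toën, *Schematic homotopy types and non-abelian Hodge theory*, Compositio Math. 144 (2008).

[M1] T. Mochizuki, *Kobayashi–Hitchin correspondence for tame harmonic bundles II*, Geom. Topol. 13 (2009).

[M2] T. Mochizuki, *Asymptotic behaviour of tame harmonic bundles and an application to pure twistor D-modules*, Mem. AMS 185 (2007).

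[M3] T. Mochizuki, *Mixed twistor D-modules*, Lecture Notes in Math. 2125 (2015).

[Mo] J. Morgan, *The algebraic topology of smooth algebraic varieties*, Publ. Math. IHÉS 48 (1978).

[NA] V. Navarro Aznar, *Sur la théorie de Hodge–Deligne*, Invent. Math. 90 (1987).

[Pr] J. P. Pridham, *Real non-abelian mixed Hodge structures for quasi-projective varieties: formality and splitting*, Mem. AMS 243 (2016).

[S1] C. Simpson, *Higgs bundles and local systems*, Publ. Math. IHÉS 75 (1992).

[S2] C. Simpson, *Harmonic bundles on noncompact curves*, J. AMS 3 (1990).

[S3] C. Simpson, *Moduli of representations of the fundamental group of a smooth projective variety II*, Publ. Math. IHÉS 80 (1994).

[S4] C. Simpson, *Mixed twistor structures*, arXiv:alg-geom/9705006.

[S5] C. Simpson, *Local systems on proper algebraic V-manifolds*, arXiv:1010.3363.

[Sa1] M. Saito, *Mixed Hodge modules*, Publ. RIMS 26 (1990).

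[Sa2] M. Saito, *Mixed Hodge complexes on algebraic varieties*, Math. Ann. 316 (2000).

[SGA4] M. Artin, A. Grothendieck, J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, vol. 3, Lecture Notes in Math. 305 (1973).

[To] B. Toën, *Champs affines*, Selecta Math. 12 (2006).

[Tr] Q. A. Tran, *The non-abelian Hodge correspondence for extensions on quasi-projective curves*, arXiv:2609.26896.

[Tu] S. Tubach, *On the Nori and Hodge realisations of Voevodsky motives*, arXiv:2309.11999.

[TZ] K. Tent, M. Ziegler, *A course in model theory*, Cambridge University Press (2012).

[Vo] V. Voevodsky, *Homotopy theory of simplicial sheaves in completely decomposable topologies*, and *Unstable motivic homotopy categories in Nisnevich and cdh-topologies*, J. Pure Appl. Algebra 214 (2010).

[We] C. Wei, *Kodaira-type vanishings via nonabelian Hodge theory*, arXiv:2207.09064.
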